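\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath,enumitem,hyperref}
\newtheorem{twr}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{CLOSED CHARACTERISTICS FOR TENTACULAR HAMILTONIANS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theorems of Viterbo, Hofer--Zehnder and Struwe to non-compact energy levels in $\R^{2n}$. We consider Hamiltonians of tentacular growth which are coercive along one Lagrangian subspace. For these, a linking condition on the projection to configuration space forces periodic orbits on almost every nearby level. Under either of two contact type conditions it forces one on the level itself. No convexity and no deformation to a model are assumed. In particular, the homological criterion known for mechanical systems holds whenever the fibres of the sublevel set are acyclic. We also show that the same criterion without a hypothesis on the fibres would imply the Weinstein conjecture for the boundary of every stably parallelizable Liouville domain.
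\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whether a given energy level carries a periodic orbit is a question which has guided much of the development of symplectic topology. For compact levels in $\R^{2n}$ it has a very satisfactory answer. Viterbo \cite{Vi} proved the \emph{Weinstein conjecture} in this setting: every compact hypersurface of contact type carries a closed characteristic. Hofer and Zehnder \cite{HZ87} and Struwe \cite{St} then showed that, with no contact condition, almost every compact regular level carries one. Exceptional levels do occur \cite{Gi}. For abstract closed contact manifolds the conjecture was proved in dimension three by Taubes \cite{Ta}, and it is largely open in higher dimensions \cite{Hu}.

A non-compact level need not carry a periodic orbit, as a hyperplane shows. Some hypothesis on its topology and on its behaviour at infinity is therefore needed. Van den Berg, Pasquotto and Vandervorst \cite{BPV} found one for mechanical Hamiltonians $\frac12|p|^2+V(q)$. Under a regularity condition on $V$ at infinity, a level $\Sigma$ carries a closed characteristic as soon as
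\begin{equation}\label{crit}
H_i(\Sigma;\Z)\neq0\quad\text{for some } i\geq n .
\end{equation}
This was extended to other configuration manifolds in \cite{BPRV} and \cite{SZ}. All these results depend on the mechanical form of the Hamiltonian.

To go beyond mechanical systems, Pasquotto and Wi\'sniewska \cite{PW} introduced \emph{tentacular Hamiltonians} and bounded their Floer trajectories, with the Weinstein conjecture for such Hamiltonians as the eventual goal. Rabinowitz Floer homology was constructed for a subclass of them in \cite{PVW}. Fauck, Merry and Wi\'sniewska \cite{FMW} computed it for a family of hyperboloids; see \cite{CEP} for a related computation of symplectic homology. They deduced that closed characteristics persist along compactly supported deformations of these hyperboloids, provided that every hypersurface in the deformation is strongly tentacular, and in particular of contact type. To our knowledge this is the only existence theorem that the programme has produced so far.

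In this paper we prove a general existence theorem for Hamiltonians of tentacular growth. Let $U=\{H\le0\}$, and let $N\subseteq\R^n$ be its projection to configuration space, the \emph{Hill region}. Suppose that $H$ grows quadratically in the momenta, so that the projection $U\to N$ is proper. Our hypothesis is that the induced map
\[
\check H^d_c(N)\longrightarrow \check H^d_c(U)
\]
on compactly supported cohomology is non-zero for some $d<n$. For compact $U$ this always holds, with $d=0$. If the fibres of $U$ are convex, star-shaped, or merely acyclic, it follows from \eqref{crit}.

The main result is Theorem \ref{main}. It says that under this hypothesis almost every level near $\Sigma=H^{-1}(0)$ carries a closed characteristic, and that $\Sigma$ does if it satisfies one of the two contact type conditions of the tentacular theory. This contains the compact theorems quoted above. It extends the criterion \eqref{crit} to Hamiltonians which are not mechanical, and not even convex in the momenta. It also removes from the existence theorem of \cite{FMW} every assumption on the intermediate hypersurfaces. Our growth conditions differ from those of \cite{BPV}, and neither class contains the other.

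The proof is variational and does not use Floer homology. We work with the action functional and the lower estimate of Hofer and Zehnder \cite{HZ}. We leave the momenta free as Hofer and Viterbo do \cite{HV}, and we link with loops that leave the Hill region, as one does for mechanical systems \cite{BPV,SZ}. Three points are new. The first is an explicit linking cycle which needs only a cohomology class of $U$ pulled back from $N$. The second is a truncation at infinity which restores the Palais--Smale condition at positive action and creates no periodic orbits in the relevant range. The third is an action bound which does not depend on the width of the collar of $\Sigma$ at infinity. It allows us to treat hypersurfaces whose contact form does not extend to a global primitive.

Finally, we do not prove that \eqref{crit} suffices for all tentacular Hamiltonians, and Theorem \ref{universal} explains why. The Reeb flow on the boundary of any stably parallelizable Liouville domain occurs as the set of bounded orbits of a tentacular level satisfying \eqref{crit}. The general statement would therefore imply the classical Weinstein conjecture for all these contact manifolds.

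\section{The setting}

\subsection{Closed characteristics and their action}
We write points of $\R^{2n}$ as $x=(q,p)$ and put $\pr(q,p)=q$, $\omega=dp\wedge dq$ and $X_H=(\partial_pH,-\partial_qH)$. A \emph{closed characteristic} on a regular level of $H$ is a periodic orbit of $X_H$ on that level. The \emph{action} of a loop $\gamma$ is $a(\gamma)=\int_\gamma p\,dq$.

A vector field $Y$ is \emph{Liouville} if $\lambda_Y:=\omega(Y,\cdot)$ is a primitive of $\omega$. In that case $\lambda_Y(X_H)=dH(Y)$. If $\lambda_Y-p\,dq$ is exact, as it is when $Y$ is defined on all of $\R^{2n}$, then every $T$-periodic orbit $\gamma$ in the domain of $Y$ satisfies
\begin{equation}\label{action}
a(\gamma)=\int_0^T dH(Y)(\gamma(t))\,dt .
\end{equation}

We denote by $B_r$ the closed ball of radius $r$ in $\R^n$, and we put $\jb{v}=(1+|v|^2)^{1/2}$. Unless stated otherwise, (co)homology has coefficients in a field.

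\subsection{Conditions on the Hamiltonians}
Let $H:\R^{2n}\to\R$ be smooth, with $0$ as a regular value. Put
\[
\Sigma=H^{-1}(0),\qquad U=\{H\le0\},\qquad U^c=\{H>0\}.
\]
The first two conditions concern the growth of $H$.
\begin{description}
\item[H1] There are a Liouville vector field $X^\dagger$ on $\R^{2n}$ and constants $c_1,c_2,c_3>0$ such that $|X^\dagger|\le c_1(1+|x|)$ and $dH(X^\dagger)\ge c_2|x|^2-c_3$.
\item[H2] The Hessian of $H$ is bounded.
\end{description}
Condition H1 is taken from \cite{PW}. That paper also imposes a decay condition on $D^3H$ and uses it together with the bound H2. We need only the latter.

By H1 we have $|\nabla H|\to\infty$ at infinity. Hence for small $\nu>0$ the gradient is bounded away from zero on $\{|H|\le\nu\}$, and the gradient flow shows that
\begin{equation}\label{heq}
U^c\hookrightarrow\{H>-\nu\}\quad\text{is a homotopy equivalence.}
\end{equation}

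The next two conditions are alternative forms of the contact type property.
\begin{description}
\item[H3] For some $\nu,c_4>0$ there is a Liouville vector field $X^\ddagger$ on $\{|H|<\nu\}$ such that $dH(X^\ddagger)\ge c_4$ and $\lambda_{X^\ddagger}-p\,dq$ is exact.
\item[H4] There is a Liouville vector field defined near $\Sigma$ and transverse to it. There is also a smooth function $E$ near $\Sigma$, proper and bounded below on $\Sigma$, such that outside a compact subset of $\Sigma$ the equality $X_HE=0$ implies $X_H(X_HE)>0$.
\end{description}
Condition H3 is the third condition of \cite{PW} without the growth bound on $X^\ddagger$. We have made exactness explicit, because it is needed for \eqref{action}. It is automatic if $H^1(\Sigma;\R)=0$. Condition H4 holds for the \emph{strongly tentacular} Hamiltonians of \cite{PVW,FMW}, and it involves no exactness.

We now come to the two conditions specific to this paper. We call $H$ \textbf{polarized} if, after a linear symplectic change of coordinates,
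\begin{description}
\item[P] $H(q,p)\ge c_5|p|^2-c_6(1+|q|^2)$ for some $c_5,c_6>0$.
\end{description}
Given H2, this only says that $H$ grows quadratically on one Lagrangian subspace. It implies that $\pr:U\to\R^n$ is proper, so the Hill region $N=\pr(U)$ is closed.

Every class in $H_j(\R^n,\R^n\setminus N)$ comes from some $\alpha\in H_j(B_r,Z)$, where $Z\subseteq B_r\setminus N$ is compact. For large $\varrho$ the set $Z\times B_\varrho\cup B_r\times\partial B_\varrho$ lies in $U^c$, and we obtain a class
\[
\pr^!\alpha:=\alpha\times[B_\varrho]\in H_{j+n}(\R^{2n},U^c).
\]
\begin{description}
\item[L] For some field of coefficients there is a class $\alpha$ of degree $j\ge1$ with $\pr^!\alpha\ne0$.
\end{description}
In words, some cycle outside the Hill region, multiplied by the fibre, links $U$. Alexander duality identifies $\check H^d_c(A)$ with $H_{l-d}(\R^l,\R^l\setminus A)$ for closed $A\subseteq\R^l$, by cap product with the fundamental class. The fundamental class of $\R^{2n}$ is a cross product, so duality identifies $\pr^!$ with
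\begin{equation}\label{dual}
\pr^*:\check H_c^{n-j}(N)\to\check H_c^{n-j}(U).
\end{equation}
Thus L is the hypothesis described in the introduction.

\subsection{Main theorem and outline of the proof}

\begin{twr}\label{main}
Let $H:\R^{2n}\to\R$ have $0$ as a regular value and satisfy \textup{H1, H2, P} and \textup{L}.
\begin{enumerate}[label=\arabic*.]
\item There is $\nu>0$ such that $H^{-1}(e)$ carries a closed characteristic for almost every $e\in(-\nu,\nu)$.
\item If $H$ also satisfies \textup{H3} or \textup{H4}, then $\Sigma$ carries a closed characteristic.
\end{enumerate}
\end{twr}

The linking condition is easy to verify in the following situations.

\begin{cor}\label{cor:fibres}
Let $H$ have $0$ as a regular value and satisfy \textup{H1, H2} and \textup{P}. The conclusions of Theorem \ref{main} hold in each of the following cases.
\begin{enumerate}[label=\arabic*.]
\item Every non-empty fibre of $\pr:U\to\R^n$ has the integral \v Cech cohomology of a point, and $H_i(\Sigma;\Z)\neq0$ for some $i\ge n$.
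\item The map $\pr:U\to N$ has a continuous section, and $\widetilde H_i(\R^n\setminus N)\ne0$ for some $i\geq0$.
\end{enumerate}
\end{cor}

For example, let $H=K(p)+V(q)$, where $K$ and $V$ have bounded Hessians and
\[
p\cdot\nabla K\ge c|p|^2-C,\qquad |\nabla V|\ge c|q|-C .
\]
Then H1 holds with $X^\dagger=p\,\partial_p+\varepsilon X_{p\cdot\nabla V}$ for small $\varepsilon>0$, and P holds as well. A minimum point of $K$ provides a section. So the second case applies whenever the complement of the Hill region is non-empty and not acyclic, however far $K$ is from being convex.

\begin{cor}\label{cor:hyp}
Let $1\le k<n$ and $Q=Q_0\oplus Q_1$ on $\R^{2k}\times\R^{2n-2k}$, where $Q_0$ is a positive definite quadratic form and $Q_1$ is a quadratic form with hyperbolic Hamiltonian flow. Let $\Sigma$ be the image of $\{Q=1\}$ under any compactly supported diffeomorphism of $\R^{2n}$. If $\Sigma$ is of contact type, then it carries a closed characteristic.
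\end{cor}

For $k=1$ the hyperboloid has exactly one closed characteristic, and for $n\ge3$ it can be destroyed by the local plug of \cite{Gi}. Hence the contact hypothesis cannot be dropped from Corollary \ref{cor:hyp}, and ``almost every'' cannot be replaced by ``every'' in Theorem \ref{main}.

Our second theorem shows what it would take to replace L by \eqref{crit}.

\begin{twr}\label{universal}
Let $(X,\lambda_X)$ be a Liouville domain of positive dimension whose tangent bundle is stably trivial as a symplectic vector bundle. For some $n$ there is a Hamiltonian $H$ on $\R^{2n}$ with the following properties.
\begin{enumerate}[label=\arabic*.]
\item It is homogeneous of degree two outside a compact set, and it satisfies \textup{H1--H4} and \textup{P}.
\item Its zero level $\Sigma$ satisfies \eqref{crit}.
\item The bounded orbits on $\Sigma$ form a submanifold on which the flow is conjugate to the Reeb flow of $\lambda_X|_{\partial X}$. In particular, $\Sigma$ carries a closed characteristic if and only if $\partial X$ carries a closed Reeb orbit.
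\end{enumerate}
\end{twr}

The proof of Theorem \ref{main} goes as follows. In Section \ref{sec:bounds} we confine the periodic orbits of bounded action and period, both for $H$ and for its truncations. In Section \ref{sec:link} we show that $f\circ H$ has a non-constant $1$-periodic orbit whenever $f$ is a step function of a certain fixed height. In Section \ref{sec:level} we vary $f$ and pass to prescribed levels. Theorem \ref{universal} is proved in Section \ref{sec:univ}, and the two corollaries in Appendix \ref{app}.

\section{Bounds on the periodic orbits}\label{sec:bounds}

In this section $H$ satisfies H1 and H2. We state the basic estimate in a form which also applies to truncations of $H$.

\begin{lem}\label{lem:confine}
Let $G$ be smooth, let $0<R\le\infty$, and let $\gamma$ be a non-constant $T$-periodic orbit of $X_G$ along which
\begin{equation}\label{est}
\|\Hess G\|\le M,\qquad |\nabla G|\le M(1+|x|),\qquad dG(X^\dagger)\ge c\min(|x|,R)^2-c' .
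\end{equation}
Then $T\ge2\pi/M$. Moreover, for all $A,T_0>0$ there is $R_1=R_1(M,c,c',A,T_0)$ with the following property. If $R\ge R_1$, $a(\gamma)\le A$ and $T\le T_0$, then $|\gamma(t)|<R_1$ for all $t$.
\end{lem}

\begin{proof}
We have $|\ddot\gamma|\le M|\dot\gamma|$, and $\dot\gamma$ has mean zero. Wirtinger's inequality gives $T\ge2\pi/M$; this is Yorke's bound \cite{Yo}. By \eqref{action} there is a point $x$ of $\gamma$ at which $dG(X^\dagger)\le AM/2\pi$. At this point $\min(|x|,R)\le R_2$, where $cR_2^2=c'+AM/2\pi$. Put $R_1=(1+R_2)e^{MT_0}$. If $R\ge R_1$, then $|x|\le R_2$, and Gronwall's inequality gives $1+|\gamma(t)|\le R_1$.
\end{proof}

Taking $G=H$ and $R=\infty$, we see that a sequence of closed characteristics of $H$ with bounded periods and with actions bounded above has a subsequence converging to a periodic orbit. The limit is non-constant if it lies on a regular level.

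Fix a smooth function $W:[0,\infty)\to(0,1]$ with $W=1$ on $[0,1]$ and $W(t)=1/t$ for $t\ge4$. For $R\ge1$ put
\[
w_R(x)=W(|x|^2/R^2),\qquad G_R=w_RH .
\]
Then $G_R$ has the same sign as $H$, and it equals $H$ on the ball of radius $R$.

\begin{lem}\label{lem:trunc}
The function $G_R$ has bounded Hessian, and $\nabla G_R\to0$ at infinity. For each $\nu>0$ it satisfies \eqref{est} on $\{0\le G_R\le\nu\}$, with constants independent of $R$.
\end{lem}

\begin{proof}
With constants independent of $R$ we have
\begin{equation}\label{weight}
\jb{x}|\nabla w_R|+\jb{x}^2\|\Hess w_R\|\le Cw_R,\qquad w_R|x|^2\ge C^{-1}\min(|x|,R)^2 .
\end{equation}
By H2 we have $|H|\le C\jb{x}^2$ and $|\nabla H|\le C\jb{x}$. Hence $\|\Hess G_R\|\le C$ and $|\nabla G_R|\le Cw_R\jb{x}$, and the latter tends to $0$ at infinity. Finally, by H1,
\[
dG_R(X^\dagger)=w_R\,dH(X^\dagger)+H\,dw_R(X^\dagger)\ge w_R(c_2|x|^2-c_3)-C|G_R| .
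\]
Together with \eqref{weight} this gives the last inequality in \eqref{est}.
\end{proof}

\section{Linking}\label{sec:link}

From now on, until the end of Section \ref{sec:level}, $H$ is as in Theorem \ref{main} and $\alpha\in H_j(B_r,Z)$ is a class given by L. The set $Z$ is non-empty because $j\ge1$.

Choose $d\in(0,r)$ such that the closed $d$-neighbourhood $Z_d$ of $Z$ is disjoint from $N$. By P we can choose $\Lambda\ge2$ such that $H/\jb{x}^2$ has a positive lower bound on
\[
\cK=\{(q,p)\ |\ \jb{p}\ge\Lambda\jb{q}\}.
\]
Put $\cW=\cK\cup\pr^{-1}(Z_d)$. This set is closed, $H$ is positive on it, and $\cW\setminus\cK$ is bounded. Hence for some $\nu_0>0$
\begin{equation}\label{onW}
H\ge\nu_0(1+|x|^2)\quad\text{on }\cW .
\end{equation}
Define the constants
\[
\varrho=\Lambda\jb{r},\qquad L_0=2\pi r+1,\qquad C_0=L_0(\varrho+1),\qquad h=\frac{\pi rC_0}{d},\qquad A=C_0+h .
\]
Note that $(q,p)\in\cK$ whenever $|q|\le r$ and $|p|\ge\varrho$.

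The goal of this section is the following proposition. It is important that $h$ and $A$ do not depend on the Hamiltonian $H'$ in its statement.

\begin{prop}\label{prop:key}
Let $H'$ satisfy \textup{H1} and \textup{H2}, with any constants, and let $\nu'>0$. Assume that
\begin{enumerate}[label=(\alph*)]
\item $H'\ge\nu'+c|x|^2$ on $\cW$ for some $c>0$;
\item $\alpha\times[B_\varrho]\ne0$ in $H_{j+n}(\R^{2n},\{H'>0\})$.
\end{enumerate}
Let $f:\R\to[0,h]$ be smooth and non-decreasing, with $f=0$ near $(-\infty,0]$ and $f=h$ near $[\nu',\infty)$. Then for some $e\in(0,\nu')$ the level $\{H'=e\}$ carries a non-constant orbit of $X_{H'}$ with period $f'(e)$ and action at most $A$.
\end{prop}

\subsection{The modified action functional}
Let $G=w_RH'$ and $U'=\{H'\le0\}=\{G\le0\}$. We fix $R$ so large that two conditions hold. First, $G\ge\nu'$ on $\cW$; this is possible by (a) and \eqref{weight}. Second, $R\ge R_1$, where $R_1$ is given by Lemma \ref{lem:confine} for the constants of Lemma \ref{lem:trunc} (applied to $H'$ and $\nu'$), the action bound $A$ and $T_0=\max f'$.

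Choose a smooth function $k:\R\to[0,\infty)$ with $k=0$ on $(-\infty,0]$, $k'>0$ on $(0,\infty)$ and $k'=L_0$ on $[1,\infty)$. Put
\[
K(q,p)=k\big(\jb{p}-\Lambda\jb{q}\big),\qquad F=f\circ G+K .
\]
Then $F\ge0$, and $F$ has bounded first and second derivatives. We have $F=f\circ G$ outside $\cK$ and $F=h+K$ on $\cW$. Since $k(t)\ge L_0(t-1)$,
\begin{equation}\label{Kgrowth}
K(q,p)\ge L_0|p|-C_0\qquad\text{for }|q|\le r .
\end{equation}

Identify $\R^{2n}$ with $\C^n$ by $x=p+iq$. Let $\E=H^{1/2}(\R/\Z,\C^n)$ be the space of loops $x=\sum x_le^{2\pi ilt}$ with
\[
\|x\|^2=|x_0|^2+2\pi\sum|l||x_l|^2<\infty .
\]
Write $x=x^-+x^0+x^+$ according to the sign of $l$. The action functional is
\[
\cA(x)=a(x)-\int_0^1F(x(t))\,dt,\qquad a(x)=\tfrac12\big(\|x^+\|^2-\|x^-\|^2\big).
\]
We use the following standard facts \cite[Section 3.3]{HZ}. The space $\E$ embeds compactly in $L^s$ for every $s<\infty$. The functional $\cA$ is $C^1$, with
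\begin{equation}\label{grad}
\nabla\cA(x)=x^+-x^--I^*\nabla F(x),
\end{equation}
where the compact operator $I^*:L^2\to\E$ is the adjoint of the inclusion. The critical points of $\cA$ are the $1$-periodic orbits of $X_F$.

\begin{lem}\label{lem:crit}
A critical point $x$ with $0<\cA(x)\le C_0$ is a reparametrization of an orbit as in Proposition \ref{prop:key}.
\end{lem}

\begin{proof}
The loop $x$ is not constant, because $\cA\le0$ on constant loops. The function $F$ is constant along $x$. On $\{F>h\}=\{K>0\}$ we have $p\neq0$ and
\[
X_F(p\cdot q)=k'\cdot\Big(\frac{|p|^2}{\jb{p}}+\Lambda\frac{|q|^2}{\jb{q}}\Big)>0,
\]
so this region contains no periodic orbit. The field $X_F$ vanishes where $F\in\{0,h\}$. Thus $0<F<h$ along $x$, and $x$ lies outside $\cK$, on a level $\{G=e\}$ with $e\in(0,\nu')$.

It follows that $x$ reparametrizes an orbit of $X_G$ with period $f'(e)$ and action $\cA(x)+f(e)\le A$. By Lemma \ref{lem:confine} and the choice of $R$, this orbit lies in the open ball of radius $R$, where $G=H'$.
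\end{proof}

\subsection{A lower bound near the constant loops}
Let $\E_m\subset\E$ be the subspace of trigonometric polynomials of degree at most $m$, where $m\geq1$. For $\rho>0$ define the closed subset
\[
\cS_m=\big\{u+x^+\ \big|\ u\in U',\ x^+\in\E_m^+,\ \|x^+\|=\sqrt{2\pi}\,\rho\big\}\subset\E_m .
\]

\begin{lem}\label{lem:lower}
There are $\rho\in(0,\min\{1,d/2\})$ and $b>0$, independent of $m$, such that $\cA\ge2b$ on $\cS_m$.
\end{lem}

\begin{proof}
The gradient of $G$ is bounded, and $f$ vanishes near $(-\infty,0]$. So $F$ vanishes on a neighbourhood of $U'$ of fixed radius. As $F$ is Lipschitz, it follows that $F(u+v)\le C|v|^4$ for all $u\in U'$ and $v\in\R^{2n}$. The embedding $\E\subset L^4$ gives $\cA(u+x^+)\ge\frac12\|x^+\|^2-C'\|x^+\|^4$, and the claim follows for small $\rho$.
\end{proof}

\subsection{The linking cycle}
Write $\E_m^{\le t}=\{x\in\E_m\,|\,\cA(x)\le t\}$. The next lemma is the heart of the proof.

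\begin{lem}\label{lem:link}
For every $m$ the homomorphism
\[
H_*(\E_m^{\le C_0},\E_m^{\le0})\longrightarrow H_*(\E_m,\E_m\setminus\cS_m)
\]
induced by inclusion is non-zero.
\end{lem}

\begin{proof}
Fix $z_0\in Z$. For a large number $P\ge\varrho$ let $D^-$ be the closed ball of radius $P$ in $\E_m^-$, and consider the pair
\[
(\mathcal D,\mathcal D_0)=(D^-,\partial D^-)\times(B_r,Z)\times(B_P,\partial B_P)\times([0,1],\{0,1\}).
\]
For $(\xi,y,p_0,s)\in\mathcal D$ put $\zeta=\frac s2(y-z_0)$ and
\[
\Gamma(\xi,y,p_0,s)=p_0+i(y-\zeta)+i\zeta e^{2\pi it}+\xi+\bar\xi\ \in\E_m .
\]
The components of this loop are
\[
q(t)=y-\zeta+\zeta\cos2\pi t,\qquad p(t)=p_0-\zeta\sin2\pi t+2\operatorname{Re}\xi(t).
\]
So $q$ runs back and forth along the segment from $y$ to $y-s(y-z_0)$, while $p$ is essentially free.

\textbf{Step 1:} \emph{$\Gamma$ maps $(\mathcal D,\mathcal D_0)$ into $(\E_m^{\le C_0},\E_m^{\le0})$.}\\
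We have $|q|\le r$ and $|\dot q|\le2\pi r=L_0-1$. By \eqref{Kgrowth},
\begin{equation}\label{upper}
\cA\circ\Gamma\le C_0-\int_0^1|p|\,dt-\int_0^1f(G(q,p))\,dt\le C_0 .
\end{equation}
There are three kinds of points in $\mathcal D_0$.
\begin{itemize}
\item If $s=0$, then $q$ is constant, so $a=0$ and $\cA\le0$.
\item If $y\in Z$ or $s=1$, then $q(0)\in Z$ or $q(\frac12)\in Z$. So $q$ spends time at least $d/\pi r$ in $Z_d$, where $f\circ G=h$. By \eqref{upper}, $\cA\le C_0-hd/\pi r=0$.
\item If $\|\xi\|=P$ or $|p_0|=P$, then $\int|p|\,dt\ge C_0$ provided $P$ is large enough, because all norms on $\E_m$ are equivalent and $|\zeta|\le r$. Again $\cA\le0$ by \eqref{upper}.
\end{itemize}

\textbf{Step 2:} \emph{$\Gamma$ links $\cS_m$.}\\
Consider the map
\[
\Psi:\E_m\to\E_m^-\times\R^{2n}\times\R,\qquad \Psi(x)=\big(x^-,x^0,\|x^+\|/\sqrt{2\pi}\big).
\]
We have $\cS_m=\Psi^{-1}(\mathcal T)$, where $\mathcal T=\{0\}\times U'\times\{\rho\}$. We deform $\Psi\circ\Gamma$ through maps which send $\mathcal D_0$ into the complement of $\mathcal T$. Recall that $U'$ is disjoint from $\cW$. So a point $p+iq$ of $U'$ with $|q|\le r$ has $|p|<P$ and $q\notin Z_d$.

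First use the maps
\[
\Big(\xi,\ p_0+i(y-\tau\zeta),\ \big\|i\zeta e^{2\pi it}+\tau\bar\xi\big\|/\sqrt{2\pi}\Big),\qquad\tau\in[0,1].
\]
For $\tau=1$ this is $\Psi\circ\Gamma$. If the value lies in $\mathcal T$, then
\[
\xi=0,\qquad|\zeta|=\rho,\qquad|p_0|<P,\qquad y-\tau\zeta\notin Z_d .
\]
The second condition gives $s\ne0$. The last one gives $y\notin Z$, since $\rho<d$. It also gives $s\ne1$, since otherwise $|y-\tau\zeta-z_0|\le2\rho<d$. So the point is not in $\mathcal D_0$.

For $\tau=0$ we have reached $(\xi,\,p_0+iy,\,\frac s2|y-z_0|)$. Now deform the last coordinate linearly to $s$. If the value lies in $\mathcal T$, then $\xi=0$, $s\ne0$, $|p_0|<P$ and $y\notin Z_d$. Both $\frac12|y-z_0|$ and $1$ then exceed $\rho$, so $s\neq1$. Again the point is not in $\mathcal D_0$.

We end with the product map $(\xi,\,p_0+iy,\,s)$. It sends the class $[D^-]\times\alpha\times[B_P]\times[0,1]$ to the cross product of
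\begin{itemize}
\item a generator of $H_*(\E_m^-,\E_m^-\setminus\{0\})$,
\item the class $\alpha\times[B_P]=\alpha\times[B_\varrho]$ in $H_{j+n}(\R^{2n},\R^{2n}\setminus U')$, and
\item a generator of $H_1(\R,\R\setminus\{\rho\})$.
\end{itemize}
This product is non-zero by (b) and the K\"unneth theorem. So $\Gamma$ sends that class to a non-zero element of $H_*(\E_m,\E_m\setminus\cS_m)$.
\end{proof}

\subsection{Compactness at positive action}
The functional $\cA$ does not satisfy the Palais--Smale condition, since constant loops can escape to infinity. We show that nothing escapes at positive action. Let $\cA_m=\cA|_{\E_m}$.

\begin{lem}\label{lem:PS}
Let $x_m\in\E_m$ satisfy $b\le\cA(x_m)\le C_0$ and $\|\nabla\cA_m(x_m)\|\to0$. Then a subsequence converges in $\E$ to a critical point of $\cA$.
\end{lem}

\begin{proof}
The loops $\nabla F(x_m)$ are uniformly bounded, and $\nabla\cA_m$ is the orthogonal projection of \eqref{grad} to $\E_m$. Since $I^*$ is compact, we may pass to a subsequence along which $x_m-x_m^0$ converges in $\E$ and almost everywhere. If $x_m^0$ has a bounded subsequence, then a subsequence of $x_m$ converges, and its limit is a critical point by \eqref{grad}.

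Suppose instead that $|x_m^0|\to\infty$. Then $|x_m(t)|\to\infty$ for almost every $t$. By Lemma \ref{lem:trunc} and dominated convergence, $\nabla(f\circ G)(x_m)\to0$ in $L^2$. The constant component of \eqref{grad} gives $\int\nabla F(x_m)\,dt\to0$, and so
\begin{equation}\label{mean}
\int_0^1\kappa_m(t)\frac{p_m(t)}{\jb{p_m(t)}}\,dt\to0,\qquad\text{where }\kappa_m=k'\big(\jb{p_m}-\Lambda\jb{q_m}\big)\ge0 .
\end{equation}
Let $v_m$ be a unit vector with $p_m^0=|p_m^0|v_m$. For almost every $t$ the sequence $p_m(t)-p_m^0$ is bounded. Along those $m$ for which $\kappa_m(t)\ne0$ we have $x_m(t)\in\cK$, and hence $|p_m(t)|\to\infty$. Therefore
\[
\kappa_m(t)\Big(\frac{p_m(t)}{\jb{p_m(t)}}-v_m\Big)\to0\quad\text{almost everywhere.}
\]
By \eqref{mean} and dominated convergence, $\int\kappa_m\,dt\to0$.

Since $|\nabla K(x_m)|\le(1+\Lambda)\kappa_m$ and the $\kappa_m$ are uniformly bounded, we get $\nabla F(x_m)\to0$ in $L^2$. By \eqref{grad} this gives $x_m^\pm\to0$, and so $\limsup\cA(x_m)\le0$. This contradicts $\cA(x_m)\ge b$.
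\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Fix $m$, and suppose that $\|\nabla\cA_m\|$ has a positive lower bound on $\{b\le\cA_m\le C_0\}$. The flow of $-\nabla\cA_m/(1+\|\nabla\cA_m\|^2)^{1/2}$ is complete and maps $\E_m^{\le0}$ into itself in forward time. It carries $\E_m^{\le C_0}$ into $\E_m^{\le b}$ in finite time, and $\E_m^{\le b}$ is disjoint from $\cS_m$ by Lemma \ref{lem:lower}. The homomorphism of Lemma \ref{lem:link} would then vanish.

Hence there are $x_m\in\E_m$ with $b\le\cA(x_m)\le C_0$ and $\|\nabla\cA_m(x_m)\|\le1/m$. Lemma \ref{lem:PS} gives a critical point with value in $[b,C_0]$, and Lemma \ref{lem:crit} concludes the proof.
\end{proof}

\section{Closed characteristics on prescribed levels}\label{sec:level}

We now deduce Theorem \ref{main} from Proposition \ref{prop:key}. The first step is a variant of the monotonicity argument of Struwe \cite{St} and Hofer--Zehnder \cite[Section 4.2]{HZ}.

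\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1:} \emph{Almost every level.}\\
Choose $\nu\in(0,\nu_0]$ such that $[-\nu,\nu]$ consists of regular values and \eqref{heq} holds. For $e\in(-\nu,\nu)$ let $T(e)\in(0,\infty]$ be the infimum of the periods of the closed characteristics on $H^{-1}(e)$ with action at most $A$. By Lemma \ref{lem:confine} the function $T$ is lower semicontinuous and has a positive lower bound. We claim that
\begin{equation}\label{integral}
\int_{-\nu}^{\nu}T(e)\,de\le h .
\end{equation}
Otherwise, by lower semicontinuity, there is a smooth function $\phi$ with compact support in $(-\nu,\nu)$ such that $0\le\phi<T$ and $\int\phi=h$. By \eqref{onW} and \eqref{heq}, Proposition \ref{prop:key} applies to $H'=H+\nu$, $\nu'=2\nu$ and $f(t)=\int_{-\infty}^{t-\nu}\phi$. It gives a closed characteristic on some level $H^{-1}(e)$, with action at most $A$ and period $\phi(e)<T(e)$. This is a contradiction.

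By \eqref{integral}, $T(e)$ is finite for almost every $e$. This proves the first assertion.

\textbf{Step 2:} \emph{The case \textup{H3}.}\\
By Step 1 there are closed characteristics with action at most $A$ on levels $e_l\to0$. By \eqref{action} applied to $X^\ddagger$, their periods are at most $A/c_4$ for large $l$. By Lemma \ref{lem:confine} a subsequence converges to a closed characteristic on $\Sigma$.

\textbf{Step 3:} \emph{Families which agree with $\Sigma$ at infinity.}\\
Choose $R_0$ with $c_2R_0^2\ge c_3+2$. Let $g\ge0$ be a smooth compactly supported function which is positive on $\{|x|\le R_0\}$, and put $\Sigma_s=\{H=sg\}$. We claim that for every small $s_0>0$, some $\Sigma_s$ with $s\in[0,s_0]$ carries a closed characteristic.

We take $s_0\le\nu_0/(1+\max g)$ so small that, for $s\in[0,s_0]$, zero is a regular value of $H-sg$ and
\begin{equation}\label{Hs}
d(H-sg)(X^\dagger)\ge c_2|x|^2-c_3-1 .
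\end{equation}
For $\varepsilon\in(0,1]$ put $H_\varepsilon=H/(g+\varepsilon)$. This function equals $H/\varepsilon$ outside a compact set, so it satisfies H1 and H2. It has the same sign as $H$, and by \eqref{onW} it satisfies (a) with $\nu'=s_0$. Apply Proposition \ref{prop:key} with a function $f$ such that $f'\le2h/s_0$. We obtain an orbit of $X_{H_\varepsilon}$ on a level $\{H_\varepsilon=s\}$, where $s=s(\varepsilon)\in(0,s_0)$. Its action is at most $A$ and its period is at most $2h/s_0$.

On this level $X_{H_\varepsilon}=(g+\varepsilon)^{-1}X_{H-sg}$. After reparametrization we therefore have a $T$-periodic orbit $\gamma$ of $X_{H-sg}$ on $\{H-sg=s\varepsilon\}$ with
\[
\int_0^T\big(g(\gamma(t))+\varepsilon\big)\,dt\le\frac{2h}{s_0}.
\]
So the time $T'$ which $\gamma$ spends in $\{|x|\le R_0\}$ is bounded independently of $\varepsilon$. The right-hand side of \eqref{Hs} is at least $1$ outside this ball and at least $-c_3-1$ inside it. Hence \eqref{action} gives
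\[
T\le A+(c_3+2)T' .
\]
The functions $H-sg$ satisfy \eqref{est} with uniform constants and $R=\infty$. By Lemma \ref{lem:confine}, a subsequence of these orbits converges as $\varepsilon\to0$ to a closed characteristic on some $\Sigma_s$. This proves the claim.

\textbf{Step 4:} \emph{The case \textup{H4}.}\\
Choose $c$ such that the exceptional compact set in H4 lies in $\{E<c\}$, and let $B=\Sigma\cap\{E\le c\}$. This set is compact. Near $B$ let $\sigma$ be the flow time from $\Sigma$ along the transverse Liouville vector field, with its sign chosen on each component so that the smooth function $H/\sigma$ is positive. In Step 3 we may choose $g$ equal to $H/\sigma$ near $B$. Then, near $B$, we have $\Sigma_s=\{\sigma=s\}$. This is the image of an open subset of $\Sigma$ under a conformally symplectic map, and such maps preserve characteristics.

The implication in H4 is an open condition, and $H-sg=H$ outside the compact support of $g$. So for small $s$ the implication holds for $H-sg$ at every point of $\Sigma_s\cap\{E\ge c\}$. It fails at a point where $E$ attains its maximum along a closed characteristic. Every closed characteristic of $\Sigma_s$ thus lies in $\Sigma_s\cap\{E<c\}$. For small $s$ this set is contained in the neighbourhood of $B$ considered above.

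By Step 3 there is such a closed characteristic for some arbitrarily small $s$. The Liouville flow carries it to a closed characteristic on $\Sigma$.
\end{proof}

\section{Closed contact manifolds as sets of bounded orbits}\label{sec:univ}

In this section we prove Theorem \ref{universal}. We add hyperbolic degrees of freedom to $X$ and place the resulting level in $\R^{2n}$ so that it is conical at infinity. The placement is in the spirit of the doubling construction of microlocal sheaf theory \cite{Gu,NS}.

Let $\dim X=2m$. Let $\widehat X$ be the completion of $X$, and let $\varphi^t$ be the flow of its Liouville vector field $Z_X$. Let $r:\widehat X\to[0,\infty)$ be the continuous proper function with $r\circ\varphi^t=e^tr$ and $r=1$ on $\partial X$. It is smooth where it is positive, and its Hamiltonian flow on each positive level is conjugate to the Reeb flow on $\partial X$. On Euclidean spaces we use $\lambda_0=\frac12(p\,dq-q\,dp)$, whose Liouville vector field is $x/2$.

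For each $k$ we fix a smooth radial function $\mu:\R^k\to[1,\infty)$ with $\mu(0)=1$, with $q\cdot\nabla\mu>0$ for $q\ne0$, and with $\mu=|q|^2$ for large $|q|$.

\begin{lem}\label{lem:embed}
For some $k$ and $\delta>0$, with $n=m+k$, there is an exact symplectic embedding $\mathsf j$ into $\R^{2n}$ of a neighbourhood of
\[
\cO=\{(y,q,p)\in\widehat X\times\R^{2k}\ |\ r(y)+|p|^2\le\delta\mu(q)\}
\]
with the following properties. It is proper on $\cO$. For large $|q|$ it sends $Z_X+\frac12(q\,\partial_q+p\,\partial_p)$ to $x/2$. Its image lies in a closed cone which meets some Lagrangian subspace only at the origin.
\end{lem}

\begin{proof}
\textbf{Step 1:} \emph{A cone over $X$.}\\
On a compact neighbourhood of $X$ write $\lambda_X=\sum f_i\,dg_i$. Use the $g_i$ and the components of a smooth embedding as positions, and the $f_i$ and zeros as momenta. This gives an exact symplectic embedding of that neighbourhood in a Euclidean space. Its normal bundle is stably trivial, so it is trivial after we add coordinates.

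By the symplectic neighbourhood theorem, followed by rescaling, we obtain $l\ge1$, $\varepsilon\in(0,\frac1{10})$ and an embedding
\[
\iota:\{(y,u)\in\widehat X\times\R^{2l}\ |\ r(y)\le\varepsilon,\ |u|^2\le\varepsilon\}\to\R^{2m+2l}
\]
such that $\iota^*\lambda_0=\lambda_X+\lambda_0+dS$ and $|\iota|,|S|\le\frac1{10}$. Put $k=l+1$ and
\[
C_\varepsilon=\{(u,\zeta)\in\R^{2l}\times\C\ |\ |u|^2<\varepsilon|\zeta|^2,\ |\arg\zeta|<\varepsilon\}\subset\R^{2k}.
\]
For $(u,\zeta)\in C_\varepsilon$ and $r(y)<\varepsilon|\zeta|^2$ define
\[
J(y,u,\zeta)=|\zeta|\big(\iota(v),\,e^{i(\arg\zeta-2S(v))}\big),\qquad v=\big(\varphi^{-2\log|\zeta|}(y),\,u/|\zeta|\big).
\]
The map $J$ is injective and intertwines the Liouville flows. It satisfies
\[
J^*\lambda_0=|\zeta|^2\big(v^*(\lambda_X+\lambda_0)+\tfrac12d\arg\zeta\big)=\lambda_X+\lambda_0 .
\]
Its image lies in the cone $\{(x',\zeta')\,|\,|x'|\le\frac1{10}|\zeta'|,\ |\arg\zeta'|\le\frac3{10}\}$. This cone meets the Lagrangian subspace $\R^{n-1}\times i\R$ only at the origin.

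\textbf{Step 2:} \emph{Moving the hyperbolic factor into the cone.}\\
Let $\mathcal P=\{|p|^2\le\mu(q)\}\subset\R^{2k}$. The closed set $\{|p|\le|q|\}$ does not fill the sphere $S^{2k-1}$. So a contact isotopy moves it into $C_{\varepsilon/2}\cap S^{2k-1}$; one can use a hyperbolic one-parameter group of automorphisms of the complex ball. Lift this isotopy to a homogeneous Hamiltonian isotopy of $\R^{2k}\setminus\{0\}$, and cut off its Hamiltonian near the origin. The resulting symplectomorphism is homogeneous at infinity. It maps $\mathcal P$ into the union of $C_{\varepsilon/2}$ and a compact set.

For large $t>0$, translation by $(0,t)$ maps this union into $C_{\varepsilon/2}$. Cut off the linear Hamiltonian of this translation at a radius much larger than $t$. The new map moves every point by $O(t)$, so it still sends the union into $C_{3\varepsilon/4}$.

Composing, we obtain a symplectomorphism $\Theta$ of $\R^{2k}$ which is homogeneous at infinity and maps $\mathcal P$ into $C_{3\varepsilon/4}$. On $\mathcal P$ we have $|\zeta\circ\Theta|^2\ge c\mu$ for some $c>0$, by compactness and homogeneity. For $\delta<\min\{1,c\varepsilon\}$ the map $\mathsf j=J\circ(\mathrm{id}\times\Theta)$ has the required properties.
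\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
We identify $\cO$ with its image under $\mathsf j$. Choose $\eta>0$ so small that there is a smooth function $\chi:[0,\infty)\to[0,1]$ with
\[
\chi=1\text{ on }[0,2\eta],\qquad\chi=0\text{ on }[\delta/2,\infty),\qquad t|\chi'(t)|\le\tfrac18 .
\]
Choose a smooth convex function $\psi:[0,\infty)\to(0,\infty)$ which is constant near $0$ and satisfies $\psi(t)=t$ for $t\ge\eta/2$. Then $\psi(t)\ge t$ and $\psi-t\psi'\le\psi(0)\le\eta/2$. Put
\[
\upsilon=\psi(r/\mu)+|p|^2/\mu,\qquad H=\mu\,(\upsilon-\eta)\quad\text{on }\{\upsilon\le\delta/2\}\subset\cO .
\]
This function is smooth, and it is homogeneous of degree two for large $|q|$. Using a cut-off function of $\upsilon$, extend $H$ to $\R^{2n}$ so that it is positive outside $\{\upsilon\le\delta/2\}$ and homogeneous of degree two outside a compact set. Then H2 holds. So does P, because $H$ is positive outside the cone of Lemma \ref{lem:embed}.

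\textbf{Step 1:} \emph{Dynamics and topology.}\\
With $t=r/\mu$, we have on $\{\upsilon\le\delta/2\}$
\begin{equation}\label{virial}
D:=p\cdot\partial_pH-q\cdot\partial_qH=2|p|^2+(q\cdot\nabla\mu)(\eta-\psi+t\psi')\ge2|p|^2+\tfrac\eta2\,q\cdot\nabla\mu .
\end{equation}
Since $X_H(p\cdot q)=D$, the function $p\cdot q$ is strictly increasing outside the invariant set $\{p=q=0\}$, and it vanishes on that set. A bounded orbit on $\Sigma$ has both its limit sets in $\{p=q=0\}$, and hence lies in this set. There $\Sigma$ is $\{r=\eta\}$, and the flow is the Hamiltonian flow of $r$. This proves assertion 3.

The map $(y,q,p)\mapsto(\varphi^{-\log\mu}(y),\,p/\sqrt\mu,\,q)$ identifies $\Sigma$ with $\{\psi(r)+|p|^2=\eta\}\times\R^k$. The first factor is a closed orientable manifold of dimension $2m+k-1\ge n$. This proves assertion 2.

\textbf{Step 2:} \emph{Conditions \textup{H3} and \textup{H4}.}\\
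The vector field $X^\ddagger=Z_X+\frac32p\,\partial_p-\frac12q\,\partial_q$ is Liouville, and its primitive differs from $p\,dq$ on $\R^{2n}$ by an exact form, because $\mathsf j$ is exact. We have
\[
dH(X^\ddagger)=r\psi'+3|p|^2+\tfrac12(q\cdot\nabla\mu)(\eta-\psi+t\psi').
\]
This is positive on $\Sigma$, since $\psi'=1$ at the points of $\Sigma$ with $p=q=0$. It is at least $\eta|q|^2/2$ for large $|q|$. Hence $0$ is a regular value and H3 holds.

The function $E=|q|^2$ is proper on $\Sigma$. We have $X_HE=4\,p\cdot q$ and $X_H(X_HE)=4D$, so H4 follows from \eqref{virial}.

\textbf{Step 3:} \emph{Condition \textup{H1}.}\\
Let $\mathsf f=-\chi(\upsilon)\,p\cdot q$ on $\cO$, extended by zero, and let $X^\dagger=x/2+X_{\mathsf f}$. This is a global Liouville vector field, homogeneous of degree one at infinity. It suffices to show that the homogeneous function $dH(X^\dagger)$ is positive for large $|x|$. Outside the support of $\mathsf f$ it equals $H$, which is positive there.

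On $\{\upsilon\le\delta/2\}$, for large $|q|$, we have $X_\upsilon H=4(\upsilon-\eta)\,p\cdot q/\mu$ and $(p\cdot q)^2\le\upsilon\mu^2$. Therefore
\[
dH(X^\dagger)=H+\chi D-(p\cdot q)\,\chi'\,X_\upsilon H\ \ge\ H+\chi\eta\mu-4\upsilon|\chi'||H| .
\]
Where $\upsilon\le2\eta$, the right-hand side equals $\upsilon\mu>0$. Where $\upsilon\ge2\eta$, it is at least $H/2>0$. This proves H1 and completes the proof.
\end{proof}

\appendix
\section{Verification of the linking condition}\label{app}

\begin{proof}[Proof of Corollary \ref{cor:fibres}]
\textbf{Proof of 1:}\\
By the universal coefficient theorem there are a field and a degree $i\ge n$ for which $H_i(\Sigma)\ne0$. The map $\pr:U\to N$ is a proper surjection with acyclic fibres. By the Vietoris--Begle theorem \cite[Section 6.9]{Sp} it induces isomorphisms on $\check H^*$ and, after passing to one-point compactifications, on $\check H^*_c$.

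A closed subset of $\R^n$ has no \v Cech cohomology in degrees $\ge n$. As $U$ is a manifold with boundary, it follows that $H_i(U)=0$. The Mayer--Vietoris sequence gives $H_i(\Sigma)\cong H_i(U)\oplus H_i(U^c)$, and so
\[
\check H_c^{2n-1-i}(U)\cong H_{i+1}(\R^{2n},U^c)\cong H_i(U^c)\ne0 .
\]
Thus the map \eqref{dual} is non-zero for $j=i+1-n\ge1$, and L holds.

\textbf{Proof of 2:}\\
A continuous section is proper, so the map \eqref{dual} has a left inverse. Its source is isomorphic to $H_j(\R^n,\R^n\setminus N)\cong\widetilde H_{j-1}(\R^n\setminus N)$, which is non-zero for $j=i+1$. Hence L holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hyp}]
Let $\Phi$ be the diffeomorphism and put $H=(Q-1)\circ\Phi^{-1}$. Then H2 holds. Write $x=(x',x'')$. The stable and unstable subspaces of $Q_1$ are Lagrangian. So there are symplectic coordinates $x''=(q'',p'')$ in which $Q_1=p''\cdot Bq''$, where the eigenvalues of $B$ have positive real part.

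The quadratic form
\[
E=\int_0^\infty t\,\big(|e^{-tB}q''|^2+|e^{-tB^T}p''|^2\big)\,dt
\]
is positive definite in $x''$ and satisfies $X_Q(X_QE)=|x''|^2$. It is proper on $\Sigma$, so H4 holds when $\Sigma$ is of contact type. Put $E_1=X_QE$ and $X^\dagger=x/2-CX_{E_1}$. Then $dQ(X^\dagger)=Q+C|x''|^2$, which is positive definite for large $C$. So H1 holds.

Let $S$ be the symmetric solution of $SB+B^TS=\mathrm{Id}$. The form $Q_1$ is positive definite on the Lagrangian subspace $L_+=\{p''=Sq''\}$ and negative definite on $L_-=\{p''=-Sq''\}$. Choose linear symplectic coordinates on $\R^{2n}$ in which the fibre $\pr^{-1}(0)$ is the sum of $L_+$ and a Lagrangian subspace of $\R^{2k}$. Then P holds.

The subspace $\R^{2k}\oplus L_+$, on which $Q$ is positive definite, is the preimage under $\pr$ of a $k$-dimensional subspace of the base. Let $\alpha$ be the class of a large ball in this subspace, relative to its boundary. Then $\pr^!\alpha$ is represented by a large disc in $\R^{2k}\oplus L_+$. The boundary of this disc links $L_-\subset\{Q\le1\}$, so it is not null-homologous in $\{Q>1\}$. It is fixed by $\Phi$, so it is not null-homologous in $U^c$ either. Thus L holds with $j=k$, and Theorem \ref{main} applies.
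\end{proof}

\end{document}
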